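\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proofend}{\hfill$\square$}

\begin{document}

\title{Existence criterion for solitons in optical media with dispersion of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a Kerr medium with polynomial dispersion supports stationary bright solitons if and only if its dispersion is anomalous at some frequency. The criterion holds for all orders up to seven and for all odd orders. For higher even orders it holds outside an explicit non-generic class of media. It covers media in which every soliton resonates with linear waves at two or more frequencies. For odd orders, the possible soliton velocities are found up to finitely many values. When the highest order is even and has the focusing sign, an orbitally stable set of solitons is shown to exist for every energy and every mean frequency. This proves a conjecture of Tsoy and Suyunov.
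\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a Kerr medium with group velocity dispersion only, the rule for bright solitons is simple. They exist exactly when the dispersion is anomalous, $\beta_2\gamma<0$~\cite{Agra07}. Higher-order dispersion complicates the picture, because it can hold a pulse together and can also make it radiate.

Pulses sustained by dispersion of the fourth and higher even orders have been observed~\cite{Blan16,Rung21}. Tsoy and Suyunov~\cite{Tsoy24} considered the second, third, and fourth orders together. With a Gaussian trial function and simulations, they found ``generic quartic solitons'' labeled by the energy and the frequency. They conjectured that stable solitons can exist for a general dispersion law whose highest order is even. They also argued that a pulse cannot be stationary if the highest order is odd, or if its dispersion line crosses that of linear waves.

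Here the existence problem is treated rigorously for polynomial dispersion of any order. We prove the conjecture, for all values of the energy and the frequency. We also show that existence is decided neither by the parity of the highest order nor by the absence of crossings. Apart from one degenerate class of media, which we leave open, the only requirement is that the dispersion be anomalous somewhere.

\section{Model and stationary solitons}
\label{sec:mod}

We study the nonlinear Schr\"odinger (NLS) equation
\begin{equation}
 i\psi_z+\eta(i\partial_\tau)\psi+\gamma|\psi|^2\psi=0,\qquad
 \eta(\omega)=\sum_{j=2}^{N}\frac{\beta_j}{j!}\,\omega^j ,
\label{gnlse}
\end{equation}
with real coefficients and $\beta_N\gamma\ne0$. The model of Ref.~\cite{Tsoy24} is the case $N=4$. The dispersion is \emph{anomalous} at $\omega$ if $\gamma\eta''(\omega)<0$.

A \emph{soliton} is a solution $\psi=u(x)e^{iqz}$, where $x=sz-\tau$ and $0\neq u\in H^N(\R)$. Here $q$ is the propagation constant and $s$ is the inverse velocity in the retarded frame. With $D=-i\,d/dx$ and $P=-\eta/\gamma$, the profile satisfies
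\begin{equation}
 p(D)u=|u|^2u,\qquad p(\omega)=P(\omega)+(q+s\omega)/\gamma .
\label{stat}
\end{equation}
Real zeros of $p$ are the frequencies at which the soliton line $q+s\omega$ meets the curve $\eta(\omega)$. If there are any, the soliton is called embedded. We write $\|\cdot\|$ for the $L^2$ norm and $\hat u$ for the unitary Fourier transform. The energy, the mean frequency, and the Hamiltonian,
\begin{equation}
 E=\|u\|^2,\qquad b=\langle Du,u\rangle/E,\qquad
 H=\langle P(D)u,u\rangle-\tfrac12\|u\|_4^4 ,
\end{equation}
are conserved by Eq.~(\ref{gnlse}).

\begin{theorem}
\label{th:main}
If a soliton exists, then the dispersion is anomalous at some frequency, and $s$ lies in the interior of $\eta'(\R)$. Conversely, let the dispersion be anomalous at some frequency. Then exponentially localized solitons of arbitrarily small energy exist in each of the following cases.

(i) $N$ is even and $\beta_N\gamma<0$.

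(ii) $N$ is odd. In this case there are infinitely many solitons for each $s$ in the interior of $\eta'(\R)$, with at most finitely many exceptional values of $s$.

(iii) $N$ is even, $\beta_N\gamma>0$, and $P'$ takes its largest local maximum or its smallest local minimum at a simple zero of $\eta''$.
\end{theorem}

The last condition in Case (iii) holds whenever the zero dispersion points, i.e., the real zeros of $\eta''$, are simple. It fails only if $\eta''$ has two zeros of multiplicity at least three, which requires $N\ge8$. The criterion is therefore exact for all $N\le7$ and for all odd $N$.

\begin{theorem}
\label{th:stable}
Let $N$ be even and $\beta_N\gamma<0$. For every $E>0$ and $b\in\R$, the minimum of $H$ over functions in $H^{N/2}(\R)$ with energy $E$ and mean frequency $b$ is attained. Every minimizer is an exponentially localized soliton with $p>0$. After a shift and a phase rotation it satisfies $u(-x)=\bar u(x)$. The set of minimizers is orbitally stable: solutions of Eq.~(\ref{gnlse}) that start sufficiently close to it in $H^{N/2}$ remain close to it for all $z$.
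\end{theorem}

Frequency $b$ may lie in a region of normal dispersion. Theorem~\ref{th:stable} also confirms the observation of Ref.~\cite{Tsoy24} that odd-order terms do not make the intensity profile asymmetric.

Earlier work falls into two groups. The first concerns solitons without resonance. For $p>0$, ground states at fixed $(q,s)$ and their symmetry were obtained in Ref.~\cite{Bugi19}. For $N=4$, stable minimizers at fixed energy were studied in Refs.~\cite{Bonh18,Fern22}. Minimizers at fixed energy and momentum were found by Casteras for $N=4$ under additional assumptions, see the account in Ref.~\cite{Cast21}. Explicit solutions are known for special parameters~\cite{Krug18,Qian22}. Theorem~\ref{th:stable} has no restriction on the even order $N$, the lower coefficients, $E$, or $b$.

The second group concerns embedded solitons. For $N=3$, multi-hump solitons were found by asymptotic and numerical methods~\cite{Akyl90,Klau93,Calv97,Yang03}. For $N=4$, Case (iii) has an explicit dipole solution~\cite{Trik20}. The mechanism that joins two copies of an orbit homoclinic to a saddle-center is due to Mielke, Holmes, and O'Reilly~\cite{Miel92}, and we rely on this idea. Recent proofs for other equations with one resonance analyze exponentially small tails~\cite{Bald24,Barr26}. In Case (iii), two tails must vanish at once, and neither is known explicitly. Our proof cancels them one after the other without computing them. We know of no earlier existence result for general dispersion laws in Cases (ii) and (iii).

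The necessity part of Theorem~\ref{th:main} follows from two Pohozaev identities. Multiply Eq.~(\ref{stat}) by the conjugates of $ixu$ and $xu'+u/2$, integrate, and take real parts. The factor $x$ can be cut off at large distances, since Eq.~(\ref{stat}) places $u$ in every space $H^k$. The result is
\begin{equation}
 \int p'(\omega)|\hat u|^2d\omega=0,\qquad
 \int \omega\,p'(\omega)|\hat u|^2d\omega=\tfrac12\|u\|_4^4 .
\label{poh}
\end{equation}
The first identity says that $s$ is the average of $\eta'$ over the pulse spectrum. This is the exact form of the velocity formula of Ref.~\cite{Tsoy24}, and it puts $s$ in the interior of $\eta'(\R)$. The two identities together give
\begin{equation}
 \iint(\omega-\tilde\omega)\,[P'(\omega)-P'(\tilde\omega)]\,
 |\hat u(\omega)|^2|\hat u(\tilde\omega)|^2\,d\omega\,d\tilde\omega=E\,\|u\|_4^4>0 .
\end{equation}
Hence $P''>0$ somewhere, as claimed.

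\section{Stable solitons}
\label{sec:stable}

We now prove Theorem~\ref{th:stable}, which contains Case (i). The scheme is that of Cazenave and Lions~\cite{Caze82}. The replacement of $\hat u$ by $|\hat u|$ is borrowed from Refs.~\cite{Lenz21,Bugi19}. The additional ingredient is inequality~(\ref{bind}), which respects both constraints.

Let $I(E,b)$ be the infimum of $H$. Since $\|u\|_4^4\le\|u\|^3\|u'\|$, it is finite, and minimizing sequences are bounded in $H^{N/2}$. We allow sequences whose energies and mean frequencies only converge to $E$ and $b$. Multiplication by $c_ke^{i\epsilon_kx}$, with $c_k\to1$ and $\epsilon_k\to0$, restores the constraints and changes $H$ by $o(1)$.

\emph{No spreading.} Let $\check P$ be the convex envelope of $P$. Jensen's inequality gives $\langle P(D)u,u\rangle\ge E\check P(b)$. Choose $\omega_1$, $\omega_2$, and $t\in[0,1]$ with
\[
 b=t\omega_1+(1-t)\omega_2,\qquad \check P(b)=tP(\omega_1)+(1-t)P(\omega_2).
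\]
Take $\hat u\ge0$ such that $|\hat u|^2$ is a sum of two symmetric bumps of width $\epsilon$ at $\omega_1$ and $\omega_2$, with weights $tE$ and $(1-t)E$. The quadratic part of $H$ is then $E\check P(b)+O(\epsilon^2)$, while $\|u\|_4^4\ge c\epsilon$. Thus $I(E,b)<E\check P(b)$. It follows that $\|u\|_4$, and hence $\|u\|_\infty$, stay away from zero along minimizing sequences.

\emph{Binding.} Let $u^\sharp$ have the Fourier transform $|\hat u|$. The formula
\begin{equation}
 \|u\|_4^4=\frac1{2\pi}\iiint \hat u(\omega_1)\hat u(\omega_2)\,
 \overline{\hat u(\omega_3)\hat u(\omega_1+\omega_2-\omega_3)}\,d\omega_1d\omega_2d\omega_3
\label{four}
\end{equation}
shows that $\|u^\sharp\|_4\ge\|u\|_4$. Given $u_1$ and $u_2$, define $U$ by $\hat U=(|\hat u_1|^2+|\hat u_2|^2)^{1/2}$. Then $E$, $Eb$, and the quadratic part of $H$ add exactly. By the Cauchy--Schwarz inequality,
\[
 \hat U(\omega)\hat U(\tilde\omega)\ge
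 |\hat u_1(\omega)\hat u_1(\tilde\omega)|+|\hat u_2(\omega)\hat u_2(\tilde\omega)| .
\]
Applying this twice in Eq.~(\ref{four}), we get $\|U\|_4^4\ge\int(|u_1^\sharp|^2+|u_2^\sharp|^2)^2dx$. Therefore
\begin{equation}
 H(U)\le H(u_1)+H(u_2)-\int|u_1^\sharp|^2|u_2^\sharp|^2dx .
\label{bind}
\end{equation}

\emph{Compactness.} After shifts and passage to a subsequence, a minimizing sequence $u_k$ has a weak limit $u\ne0$. Suppose that $E'=E-\|u\|^2>0$, and let $b'$ be the limit of the mean frequencies of $u_k-u$. The quadratic functionals split between $u$ and $u_k-u$ up to $o(1)$. So does the quartic one, by the Brezis--Lieb lemma. Hence $I(E,b)\ge H(u)+I(E',b')$.

Let $w_k$ be a minimizing sequence for $(E',b')$. The functions $w_k^\sharp$ are equicontinuous, and $w_k^\sharp(0)\ge\|w_k\|_\infty\ge c>0$. Also $u^\sharp(0)>0$. So the integral in Eq.~(\ref{bind}) for the pair $(u,w_k)$ exceeds a fixed $c_0>0$. This gives $I(E,b)\le H(u)+I(E',b')-c_0$, a contradiction.

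Thus $u_k\to u$ in $L^2$. By interpolation and weak lower semicontinuity, $u$ is a minimizer. Convergence of $H$ then gives convergence in $H^{N/2}$. Equation~(\ref{gnlse}) is globally well posed in the algebra $H^{N/2}$, because $E$ and $H$ control the norm. If stability failed, the conservation laws would yield a minimizing sequence that stays away from all minimizers, which has just been excluded.

\emph{Shape.} Minimizers solve Eq.~(\ref{stat}), where $q$ and $s$ come from the Lagrange multipliers. If $u$ is a minimizer, so is $u^\sharp$. For its symbol $p$, the product $p|\hat u|$ is a continuous, nonnegative triple convolution of $|\hat u|$ and its reflection. The open set $O$ where it is positive satisfies $O+O-O\subset O$, so $O=\R$. Hence $p\ge0$. A real zero of $p$ would contradict $\hat u\in L^2$, so $p>0$, and exponential decay follows in the usual way. Finally, $\|u\|_4=\|u^\sharp\|_4$ forces the integrand in Eq.~(\ref{four}) to be positive. The phase of $\hat u$ then satisfies Cauchy's functional equation and is affine. So $u$ is a shifted and rotated copy of $u^\sharp$. \proofend

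\section{Embedded solitons and bound states}
\label{sec:emb}

\emph{Scaling.} Cases (ii) and (iii) both reduce to the equation
\begin{equation}
 p(D)u=|u|^2u,\qquad p(\xi)=\xi^nQ(\delta\xi)+
 \begin{cases}1,& n=2,\\ \lambda-3\xi,& n=3,\quad \lambda>2.\end{cases}
\label{scaled}
\end{equation}
Here $Q$ is a real polynomial with $Q(0)=1$. It has exactly one real zero $\sigma$, which is simple, and $\sigma>0$ if $n=3$.

\begin{proposition}
\label{prop}
For every such $Q$, Eq.~(\ref{scaled}) has nonzero exponentially decaying solutions along a sequence $\delta\to0^+$, with suitable bounded $\lambda$ if $n=3$. Their $L^2$ norms are bounded.
\end{proposition}

In Case (ii), we may assume that $P$ has a positive leading coefficient, since $x\to-x$ reflects $\omega$. If $s$ is interior to $\eta'(\R)$, then $P_s=P+s\omega/\gamma$ has a local minimum. Exclude the finitely many slopes $s$ of inflectional tangents and bitangents of the graph of $\eta$. Let $\omega_0$ give the lowest local minimum of $P_s$. The level $P_s(\omega_0)$ is met at exactly one other point, since any further intersection would produce a local minimum that is at least as low. That crossing is transversal. Thus
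\[
 P_s(\omega_0+\xi)-P_s(\omega_0)=c\,\xi^2Q(\xi),\qquad c>0,
\]
with $Q$ as above. Choose $q$ so that $p(\omega_0)=c\delta^2$. The substitution $u(x)\to c^{1/2}\delta e^{i\omega_0x}u(\delta x)$ then gives Eq.~(\ref{scaled}) with $n=2$.

In Case (iii), $P'$ runs from $+\infty$ to $-\infty$ and is not monotone. By reflection, we may assume that its largest local maximum is taken at a point $\omega_0$ with $P'''(\omega_0)<0$. Let $\omega_1<\omega_0$ be the smallest solution of $P'(\omega)=P'(\omega_0)$. Then $P'>P'(\omega_0)$ to the left of $\omega_1$, and $P'\le P'(\omega_0)$ to the right of it. Hence the tangent to $P$ at $\omega_0$ meets the graph exactly once more, transversally and to the left of $\omega_1$. Thus
\[
 P(\omega_0-\xi)-P(\omega_0)+P'(\omega_0)\xi=c\,\xi^3Q(\xi),\qquad c>0 .
\]
A choice of $(q,s)$ and the substitution $u(x)\to(c\delta^3)^{1/2}e^{i\omega_0x}u(-\delta x)$ give Eq.~(\ref{scaled}) with $n=3$.

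In both cases the energy tends to zero with $\delta$. It remains to prove Proposition~\ref{prop}. Below, $C$ and $c$ denote positive constants independent of small $\delta$ and of $\lambda$ near a fixed value $\lambda_*$.

\emph{Reduction to a finite system.} As $\delta\to0$, $n$ roots of $p$ tend to the roots of the limit symbol, which is $\xi^2+1$ or $\xi^3-3\xi+\lambda$. They are a pair $\zeta,\bar\zeta=\nu\pm i\kappa$ with $\kappa>0$ and, for $n=3$, a real root $d_1<\nu$. One more root is real, $d_2\approx\sigma/\delta$, with
\[
 p'(d_2)=\delta^{1-n}\,[\sigma^nQ'(\sigma)+o(1)].
\]
All other roots have imaginary parts of modulus at least $c/\delta$. Quantities with index 1 are omitted for $n=2$, and those with index 2 are omitted for $\delta=0$.

Write $1/p(\xi)$ as $\sum_\rho[p'(\rho)(\xi-\rho)]^{-1}$, with $\rho\in\{\zeta,\bar\zeta,d_1,d_2\}$, plus a remainder. Let $K$ be the convolution kernel of the remainder. It satisfies $K(-x)=\bar K(x)$. Integration along contours of size $1/\delta$ around the other roots gives
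\begin{equation}
 |K(x)|+\delta|K'(x)|\le C\delta^{n-1}e^{-c|x|/\delta},\qquad x\ne0 .
\label{kernel}
\end{equation}
The same bound holds for the derivatives of $K$ in $\lambda$ and $\ln\delta$.

Fix a soliton $u_*$ of the limit equation $\delta=0$, at $\lambda=\lambda_*$ if $n=3$. Let $g(u)$ be $|u|^2u$ times a smooth radial cutoff that equals one for $|u|\le1+\max|u_*|$. Solutions of the system
\begin{equation}
 y_\rho'=i\rho y_\rho+\frac{i\,g(u)}{p'(\rho)},\qquad u=\sum_\rho y_\rho+K*g(u)
\label{system}
\end{equation}
satisfy $p(D)u=g(u)$. Prescribe $y=(y_\rho)$ at $x=0$ and integrate from there. The resulting equation for $u$ is a contraction in the norm $\sup e^{-\mu|x|}|u(x)|$, with constant $C/(\mu-\kappa)+C\delta^n$, once $\mu$ is fixed large and $\delta$ is small. It has a unique solution, and
\begin{equation}
 |u(x)|\le Ce^{\mu|x|}|y(0)| .
\label{growth}
\end{equation}
By uniqueness and translation invariance, $K*g(u)=h(y(x))$ for a function $h$ with $h(0)=0$. This is the usual construction of a global center manifold~\cite{Vand89}. By Eq.~(\ref{kernel}), the Lipschitz constant of $h$ is $O(\delta^n)$ in $y$, $O(\delta^n|y|)$ in $\lambda$, and $O(\delta^{n-1}|y|)$ in $\ln\delta$. The loss in the last bound comes from $\partial d_2/\partial\ln\delta=O(1/\delta)$.

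In the variables $Z=(A,B,r_1,r_2)=(y_\zeta,\,y_{\bar\zeta},\,y_{d_1},\,\delta^{-n/2}y_{d_2})$, we obtain the autonomous system
\begin{equation}
 Z'=i\Lambda Z+f(Z),\qquad
 |f(Z)-f(\tilde Z)|\le C(|Z|+|\tilde Z|)^2|Z-\tilde Z| ,
\label{ode}
\end{equation}
where $\Lambda=\mathrm{diag}(\zeta,\bar\zeta,d_1,d_2)$ and $f(0)=0$. Variable $r_2$ enters $u$ with a factor $O(\delta^{n/2})$, and its own forcing carries a factor $O(\delta^{n/2-1})$. The system is invariant under phase rotations. It is also reversible: if $Z(x)$ is a solution, so is $RZ(-x)$, where
\[
 R(A,B,r_1,r_2)=(\bar B,\bar A,\bar r_1,\bar r_2).
\]

Let $e_A$ and $e_B$ be the first two coordinate vectors. For complex $a\ne0$, the Volterra equation
\begin{equation}
 Y(x)=a\,e^{i\bar\zeta x}e_B+\int_{-\infty}^xe^{i\Lambda(x-t)}f(Y(t))\,dt
\label{volt}
\end{equation}
has a unique solution with $Y=ae^{i\bar\zeta x}e_B+O(e^{3\kappa x})$ as $x\to-\infty$. Changing $a$ only shifts and rotates $Y$. Suppose that some rotation of $Y$ meets the fixed space of $R$ at a point $x=T$, and that the cutoff is inactive for $x\le T$. Then the orbit is symmetric about $T$ and gives an exponentially localized soliton.

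At $\delta=0$, every soliton is of the form~(\ref{volt}). Indeed, $Z$ is then square integrable and tends to zero. Put $M(x)=\sup_{t\le x}|Z(t)|$. Integration from $-\infty$ gives $|A|+|r_1|=o(M)$ as $x\to-\infty$. The equation for $B$ then gives $M(x-1)\le[e^{-\kappa}+o(1)]M(x)$, and Eq.~(\ref{volt}) follows by variation of constants. So the limit equation has at most one soliton for each $\lambda$, up to shifts and rotations. By reversibility, we can normalize the orbit $Z_*$ of $u_*$ so that $RZ_*(0)=Z_*(0)$.

\emph{Balance of fluxes.} Put $\Phi_k=\sum_\rho\rho^kp'(\rho)y_\rho\bar y_{\bar\rho}$ and $w=K*g(u)$. Let $G$ be the radial primitive of $g$ that equals $|u|^4/2$ near zero. Equation~(\ref{system}) gives
\[
 \Phi_0'=-2\,\mathrm{Im}(\bar gw),\qquad (\Phi_1+G)'=2\,\mathrm{Re}(\bar gw').
\]
Integrate along $Y$ from $-\infty$ to $x$. Since $K(-x)=\bar K(x)$, the parts of the double integrals with both arguments below $x$ vanish, and the jump of $K$ does not contribute. The remaining parts are $O(|Y(x)|^6)$ by Eqs.~(\ref{kernel}) and~(\ref{growth}). The combination $\Phi_1-\bar\zeta\Phi_0$ yields
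\begin{equation}
 A\bar B=\Gamma_1|r_1|^2+\Gamma_2|r_2|^2+O(|Y|^4),
\label{flux}
\end{equation}
where
\[
 \Gamma_1=-\frac{(d_1-\bar\zeta)p'(d_1)}{2i\kappa\,p'(\zeta)},\qquad
 \Gamma_2=-\frac{\delta^n(d_2-\bar\zeta)p'(d_2)}{2i\kappa\,p'(\zeta)} .
\]
As $\delta\to0$, both coefficients have nonzero limits, and the ratio of the limits is not real. The two terms in Eq.~(\ref{flux}) therefore cannot cancel. At $\delta=0$, $\Phi_0$ and $\Phi_1+G$ are exact $R$-invariant first integrals, and the remainder in Eq.~(\ref{flux}) is a constant times $|u|^4$.

\emph{The mismatch.} Call a vector $V$ odd if $RV=-V$. At $\delta=0$, odd vectors form a real space of dimension $n$. The vectors $iZ_*(0)$ and $Z_*'(0)$ are odd and independent, and they span the variations of $Y(0)$ with $a$. For $n=3$, complete them to a basis by a vector $e_1$. Let $e_2$ have $r_2=i$ and all other components zero.

\begin{lemma}
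\label{lem:mis}
For $(\lambda,\delta)$ near $(\lambda_*,0)$, parameter $a$ can be chosen continuously, near its value $a_*$ for $Z_*$, so that
\[
 Y(0)-RY(0)=m_1e_1+m_2e_2 .
\]
The real vector $m=(m_1,m_2)$ is continuous and tends to zero as $(\lambda,\delta)\to(\lambda_*,0)$. If $m=0$, there is a soliton. For $n=3$, the function $m_1(\lambda,0)$ is analytic. The difference $m_1(\lambda,\delta)-m_1(\lambda,0)$ is $O(\delta)$ and has Lipschitz constant $O(\delta)$ in $(\lambda,\ln\delta)$. The Lipschitz constant of $m_2$ in $\lambda$ is $O(\delta^{1/2})$.
\end{lemma}

\emph{Proof.} Use $y_{d_2}$ in place of $r_2$. Subtract Eqs.~(\ref{volt}) for two parameter values and apply Gronwall's inequality in the norm $\sup_{x\le0}e^{-\kappa'x}|\cdot|$, with $\kappa'$ slightly below $\kappa$. The factor $1/p'(d_2)$ gives $y_{d_2}=O(\delta^{n-1})$. Its Lipschitz constant is $O(\delta^{n-1})$ in $(a,\lambda)$ and $O(\delta^{n-2})$ in $\ln\delta$.

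The roots $\zeta$ and $d_1$, and the values of $p'$ there, are analytic in $(\lambda,\delta)$. Together with the bounds on $h$, this shows that the equations for $(A,B,r_1)$ are $O(\delta)$ perturbations of the analytic limit equations. The Lipschitz constants of the perturbation are also $O(\delta)$, including the one in $\ln\delta$ when $n=3$. The solutions inherit these bounds. The implicit function theorem for small Lipschitz perturbations now determines $(a,m_1)$ with the stated properties.

Finally, $m_2=2\delta^{-n/2}\,\mathrm{Im}\,y_{d_2}(0)$. For $n=3$, this is $O(\delta^{1/2})$ together with its Lipschitz constant in $\lambda$. For $n=2$, it is bounded by $C|\int_{-\infty}^0e^{-id_2t}g(u)\,dt|$. This tends to zero by the Riemann--Lebesgue lemma, because $g(u)\to g(u_*)$ in $L^1(-\infty,0)$. \proofend

If $m\ne0$, the pulse emits radiation, and the orbit leaves the origin again to form a second pulse. The next lemma describes the orbit midway between the two. The values $\delta=0$, $\lambda\ne\lambda_*$ are allowed.

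\begin{lemma}
\label{lem:pass}
There are constants $\alpha_1\ne0$ and $\alpha_2=i$ with the following property. Put $\Gamma(m)=\sum_j\Gamma_j|\alpha_j|^2m_j^2$. For $(\lambda,\delta)$ near $(\lambda_*,0)$ with $m\ne0$, there are continuous functions $T$ and $\theta$ such that $e^{-i\theta}B(T)=\overline{e^{-i\theta}A(T)}$. As $(\lambda,\delta)\to(\lambda_*,0)$,
\begin{gather}
 \kappa T=\ln|a_*|-\tfrac12\ln|\Gamma(m)|+o(1),
\label{time}\\
 F_j\equiv\mathrm{Im}\,[e^{-i\theta}r_j(T)]
 =|\alpha_j|\,m_j\sin[(d_j-\nu)T+\varphi_j]+o(|m|),
\label{phase}
\end{gather}
where $\varphi_j=\arg(\alpha_ja_*)+\frac12\arg\Gamma(m)$. If all $F_j$ vanish, there is a soliton, and its $L^2$ norm is at most $C$.
\end{lemma}

\emph{Proof.} Put $\tilde Y(x)=RY(-x)$, $\Delta=Y-\tilde Y$, and $\Delta f=f(Y)-f(\tilde Y)$. For $x\ge0$ we have $\tilde Y=\bar a\,e^{i\zeta x}e_A+O(e^{-3\kappa x})$. On any fixed interval, $Y$ and $\tilde Y$ tend to $Z_*$, and the $(A,B,r_1)$ part of $\Delta$ equals $m_1W+o(|m|)$. Here $W$ solves the limit system linearized at $Z_*$, with $W(0)=e_1$, and $W=0$ if $n=2$.

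Fix $L$ and consider $0\le x\le\kappa^{-1}\ln(1/|m|)+L$. Let $x_0$ be large and fixed. On $[0,x_0]$ we have $|Y|\le Ce^{-\kappa x}$ for small $|m|$, with $C$ independent of $x_0$. As long as $|Y|\le e^{-3\kappa x/4}$ beyond $x_0$, Eq.~(\ref{ode}) and Gronwall's inequality give $|\Delta|\le C|m|e^{\kappa x}$. Therefore
\begin{equation}
 |\Delta f|\le C\min\bigl(|m|e^{-\kappa x/2},\;e^{-9\kappa x/4}\bigr).
\label{force}
\end{equation}
Integration of the equations for $r_j$ and $A$ yields
\begin{equation}
 |r_j|\le C(|m|+e^{-3\kappa x}),\qquad
 A=e^{i\zeta x}\,[\bar a+O(e^{-2\kappa x})+o(1)] .
\label{Aasym}
\end{equation}
Equation~(\ref{flux}) now gives $|B|\le C(|m|^2e^{\kappa x}+e^{-2\kappa x})$ for $x\ge x_0$. Hence
\[
 |Y|\le C(e^{-\kappa x}+|m|+|m|^2e^{\kappa x}).
\]
For large $x_0$ and small $|m|$, this is strictly below $e^{-3\kappa x/4}$. So the estimates hold on the whole interval, and $|Y|\le C_Le^{-\kappa x}$ there.

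Consider the window $|x-\kappa^{-1}\ln(1/|m|)|\le L$. By Eq.~(\ref{force}) and dominated convergence,
\begin{equation}
 r_j(x)=e^{id_jx}\,[\alpha_jm_j+o(|m|)],
\label{rasym}
\end{equation}
where $\alpha_1=\lim_{x\to\infty}e^{-id_1x}W_{r_1}(x)$. For $j=2$, the difference of the forcing terms is $o(|m|)$ on fixed intervals. For $n=3$ this is due to the factor $O(\delta^{1/2})$, and for $n=2$ to $W=0$. Thus only the initial value $im_2$ remains, and $\alpha_2=i$.

To see that $\alpha_1\neq0$, note that $W(0)$ is odd and $Z_*(0)$ is fixed by $R$. The derivatives of both first integrals along $W$ therefore vanish. From $|W|\le Ce^{\kappa x}$ we get $W_A=O(xe^{-\kappa x})$ and $W_{r_1}=\alpha_1e^{id_1x}+O(e^{-\kappa x})$. The linearization of Eq.~(\ref{flux}) gives $W_B=O(e^{-\kappa x})$. If $\alpha_1=0$, then $W$ decays and solves the linearized Volterra equation from $+\infty$. It is then a real combination of $iZ_*$ and $Z_*'$, contrary to the choice of $e_1$.

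In the window, Eqs.~(\ref{flux}) and~(\ref{rasym}) give $A\bar B=\Gamma(m)+o(|m|^2)$. Here $|\Gamma(m)|$ is comparable to $|m|^2$, and $\Gamma(m)$ stays in a fixed half-plane. Hence $|A|$ and $|B|$ are comparable to $|m|$, and $(\ln|B/A|)'=2\kappa+o(1)$. For large $L$, there is a unique $T$ in the window with $|A|=|B|$. It is continuous and obeys Eq.~(\ref{time}). The condition on $\theta$ reads $2\theta=2\arg A-\arg(A\bar B)$ modulo $2\pi$. We choose the continuous branch
\[
 \theta=\nu T-\arg a_*-\tfrac12\arg\Gamma(m)+o(1),
\]
which gives Eq.~(\ref{phase}).

If all $F_j$ vanish, then $e^{-i\theta}Y(T)$ is fixed by $R$. For $x\le T$, the profile is uniformly close to $u_*$, so the cutoff is inactive. Moreover $|Y|\le Ce^{-\kappa|x|}$ there, which bounds the norm. \proofend

\emph{One resonance.} Let $n=2$ and $u_*=\sqrt2\,\mathrm{sech}\,x$. If $m_2(\delta)$ vanishes along a sequence $\delta\to0$, we are done. Otherwise $m_2\ne0$ on an interval $(0,\delta_0)$. The argument of the sine in Eq.~(\ref{phase}) is then continuous, and it is unbounded as $\delta\to0$. So $F_2$ changes sign infinitely often. This proves Proposition~\ref{prop} for $n=2$, and with it Case (ii).

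\emph{A transversal third-order soliton.} For two resonances, we need a pulse whose first mismatch can be tuned through zero at a nonzero rate.

\begin{lemma}
\label{lem:simple}
For some $\lambda_*>2$, the equation $(D^3-3D+\lambda_*)u=|u|^2u$ has a soliton for which $m_1(\lambda,0)$ has a simple zero at $\lambda_*$.
\end{lemma}

\emph{Proof.} In this proof $\delta=0$, and we drop the index 1 on $m$, $r$, $F$, and $\alpha$. Solitons exist for some $\lambda>2$ by the case $n=2$, applied near $\xi=1$ with $Q=1+\xi/3$.

We first show that for at least one soliton the analytic function $m(\lambda)$ is not identically zero. Suppose otherwise. Then the set of $\lambda>2$ that admit a soliton is open, and on it the soliton depends smoothly on $\lambda$. Put $S=\|u\|_4^4$. Equation~(\ref{poh}) and the identity $\langle p(D)u,u\rangle=S$ give
\[
 \|u'\|^2=E,\qquad (\lambda-2b)E=\tfrac56S .
\]
The first relation implies $|b|\le1$ and $S\le\|u\|^3\|u'\|=E^2$. The action $\langle p(D)u,u\rangle-S/2$ is stationary at a soliton and equals $S/2$. Hence $dS/d\lambda=2E$. These relations yield
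\begin{equation}
 \frac{dS}{d\lambda}\le\frac{5S}{3(\lambda-2)},\qquad
 S\ge\frac{36}{25}(\lambda-2)^2 .
\label{action}
\end{equation}
By the first inequality, $S$, $E$, and $\|u'\|$ stay bounded as $\lambda$ increases to a finite endpoint of the open set. Solution~(\ref{volt}) with $a=1$ depends continuously on $\lambda$. By Fatou's lemma, its profile at the endpoint belongs to $H^1$, and hence to $H^3$. So the endpoint admits a soliton, which is impossible. The family thus extends to $\lambda=\infty$, with $S=O(\lambda^{5/3})$. This contradicts the second inequality.

Take a soliton for which $m$ has a zero of finite order at $\lambda_*$, and let $\lambda\to\lambda_*^+$. A dot denotes $\partial/\partial\lambda$. The ratio $\varrho=\dot m/m$ is of order $(\lambda-\lambda_*)^{-1}$, while $T$ grows only logarithmically. So $|m|T=o(\dot m)$. We show that the zeros of $F$ are simple.

By Eq.~(\ref{force}), $|\Delta|\le C|m|$ on $[0,T]$. For the $B$ component, this is seen by integrating backward from $T$. The derivative $\dot\Delta$ therefore solves system~(\ref{ode}) linearized at $Y$, with a source $O(|m|)$ and the initial value $\dot m\,e_1$. Gronwall's inequality gives $|\dot\Delta|\le C|\dot m|e^{\kappa x}$, so the nonlinear term of that system is $O(|\dot m|e^{-\kappa x})$. On fixed intervals, $\dot\Delta=\dot m[W+o(1)]$. The $\lambda$-derivative of $\tilde Y$ at $x=T$ is $O(|m|T)$. Integrating as before, we find at $x=T$
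\[
 \dot A=o(\dot m),\qquad \dot r=e^{id_1T}[\alpha\dot m+o(\dot m)].
\]
Differentiation of Eq.~(\ref{flux}), which is exact at $\delta=0$, then determines $\dot B$. Altogether,
\[
 \dot A/A=o(\varrho),\qquad \dot r/r=\varrho+o(\varrho),\qquad \dot B/B=2\varrho+o(\varrho).
\]
The logarithmic $x$-derivatives of $A$, $B$, and $r$ at $T$ are $i\zeta$, $i\bar\zeta$, and $id_1$, up to $o(1)$. The condition $|A|=|B|$ now gives $\dot T=-\varrho/\kappa+o(\varrho)$. Write $F=|r(T)|\sin\Psi$, where $\Psi=\arg r(T)-\theta$ and $2\theta=\arg A(T)+\arg B(T)$. Then
\[
 \frac{d\Psi}{d\lambda}=\frac{\nu-d_1}{\kappa}\,\varrho\,[1+o(1)]\ne0 .
\]
Since $\Psi$ is unbounded, $F$ has simple zeros arbitrarily close to $\lambda_*$.

Take the soliton at such a zero as the new $u_*$, with its center at $T$. There $|A|=|B|$ is small. The values of $B-\bar A$ on $iZ_*$ and $Z_*'$ are $2i\bar A$ and $2i\bar\zeta\bar A+O(|A|^3)$, and they are independent over $\R$. So $e_1=(0,0,i)$ is an admissible choice. The normalization of Lemma~\ref{lem:mis} then reads $B=\bar A$, and the new mismatch equals $2F$. It has a simple zero. \proofend

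\emph{Two resonances.} Let $n=3$, and take $u_*$ from Lemma~\ref{lem:simple}. By Lemma~\ref{lem:mis}, for small $\delta$ the function $m_1(\cdot,\delta)$ is monotone near $\lambda_*$, with difference quotients bounded away from zero. Its zero $\lambda_0(\delta)$ tends to $\lambda_*$ and is Lipschitz in $\delta$. Put
\[
 \varepsilon(\delta)=m_2(\lambda_0(\delta),\delta).
\]
If $\varepsilon$ vanishes along a sequence $\delta\to0$, we are done. Otherwise $\varepsilon\ne0$ on an interval $(0,\delta_0]$, and $\varepsilon\to0$.

For $|k|\le k_0$, define $\lambda(\delta,k)$ by $m_1=k\varepsilon(\delta)$. Then $\lambda-\lambda_0=O(\varepsilon)$ and $m_2=\varepsilon[1+o(1)]$. We regard all quantities as continuous functions of $(\delta,k)$, and set
\[
 X=(\nu-d_1)T,\qquad \Omega=\frac{d_2-\nu}{\nu-d_1},\qquad
 \Theta=\Omega X+\varphi_2 .
\]
Put $\Omega_0(\delta)=\Omega(\delta,0)$. The product $\delta\Omega_0(\delta)$ is Lipschitz in $\delta$ and has a positive limit. So $\Omega_0$ is decreasing for small $\delta$, and $\Omega_0\to\infty$ as $\delta\to0$. Also $X(\delta,0)\to\infty$.

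Lemma~\ref{lem:pass} and the relation $\varepsilon T\to0$ give, uniformly in $k$ as $\delta\to0$,
\begin{align}
 F_1/\varepsilon&=-|\alpha_1|\,k\sin[X-\varphi_0+O(k^2)]+o(1),
 & X(\delta,k)&=X(\delta,0)+O(k^2)+o(1),\nonumber\\
 F_2/\varepsilon&=\sin\Theta+o(1),
 & \Theta&=\Omega_0(\delta)\,[X(\delta,k)+o(1)],
\label{two}
\end{align}
where $\varphi_0$ is a constant. Fix $k_0>0$ so small that both $O(k^2)$ terms are below $1/10$ in modulus.

Choose a large $X_0$ with $\sin(X_0+\frac12-\varphi_0)=1$. Let $\delta_1$ be the largest $\delta<\delta_0$ with $X(\delta,0)=X_0+1$. Let $\delta_2$ be the smallest $\delta>\delta_1$ with $X(\delta,0)=X_0$. Then $X_0\le X(\delta,0)\le X_0+1$ on $[\delta_1,\delta_2]$, and $\delta_2\to0$ as $X_0\to\infty$. Consider the rectangle $[\delta_1,\delta_2]\times[-k_0,k_0]$.

On this rectangle the first sine in Eq.~(\ref{two}) exceeds $1/2$. Hence $F_1$ has opposite signs on the sides $k=\pm k_0$. On the other two sides, monotonicity of $\Omega_0$ gives
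\[
 \Theta(\delta_1,k)\ge\Omega_0(\delta_2)\,(X_0+\tfrac34),\qquad
 \Theta(\delta_2,k)\le\Omega_0(\delta_2)\,(X_0+\tfrac14).
\]
The gap between these bounds tends to infinity. So there is an integer $j$ such that $t=\Theta-j\pi$ exceeds $\pi$ on the side $\delta=\delta_1$ and is below $-\pi$ on the side $\delta=\delta_2$.

Let $\chi(t)\in[0,1]$ be continuous, equal to one for $|t|\le\pi/4$, and equal to zero for $|t|\ge\pi/2$. Define
\[
 \tilde F_2=\chi(t)\,(-1)^jF_2/\varepsilon+[1-\chi(t)]\,t .
\]
By Eq.~(\ref{two}), $\tilde F_2$ has the sign of $t$ whenever $|t|\ge\pi/4$. It therefore has opposite signs on the sides $\delta=\delta_1$ and $\delta=\delta_2$, and each of its zeros is a zero of $F_2$. By the Poincar\'e--Miranda theorem, two continuous functions on a rectangle, each with opposite signs on its own pair of opposite sides, have a common zero. At that point $F_1=F_2=0$, and Lemma~\ref{lem:pass} gives a soliton. Letting $X_0\to\infty$ proves Proposition~\ref{prop} for $n=3$ and completes the proof of Theorem~\ref{th:main}. \proofend

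\section{Conclusions}
\label{sec:concl}

The textbook rule for bright Kerr solitons extends to higher-order dispersion in a simple form: solitons exist precisely when $\gamma\eta''(\omega)<0$ at some frequency. The parity and the sign of the highest order determine what kind of solitons these are. For an even order with $\beta_N\gamma<0$, stable sets of solitons exist at all energies and mean frequencies, as Tsoy and Suyunov anticipated. In the other media, resonance with linear waves is unavoidable, but the radiation can cancel exactly at selected parameters. This does not conflict with the simulations of Ref.~\cite{Tsoy24}, which start from a single Gaussian pulse. Our embedded solitons require tuned parameters and may have several humps.

Three questions remain open. Sufficiency is not proved for even $N\ge8$ with $\beta_N\gamma>0$ when both zero dispersion points named in Case (iii) are degenerate. Theorem~\ref{th:stable} gives stability of the set of minimizers, and does not assert that the minimizer is unique up to shifts and rotations. Finally, we make no stability claim for the embedded solitons. For $N=3$, simulations indicate that such solitons are at best semi-stable~\cite{Yang03}.

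\end{document}
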